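# Condition number bounds for substructuring methods on thin and anisotropic patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider substructuring solvers for three-dimensional multi-patch Isogeometric Analysis without shape regularity. Each patch may be a block, a plate or a rod, and may have its own orthotropic coefficients. We construct a preconditioner whose condition number is bounded independently of the aspect ratios, the anisotropy, the coefficient jumps, the number of patches, the grid sizes and the spline degree. The analysis covers diffusion and Maxwell problems on curved patches and linear elasticity on assemblies of boxes. The preconditioner splits into independent small problems along chains and sheets of patches, and one coarse problem whose size grows polylogarithmically under grid refinement. Two lower bounds account for the non-local problems and for the logarithm.

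## 1. Introduction

Isogeometric Analysis (IgA), see Ref. 9, discretizes a partial differential equation with the splines that describe the computational domain. Domains of practical interest consist of many patches, which serve as subdomains for iterative substructuring. The best known methods of this kind are FETI-DP and BDDC, see Refs. 18, 30, and the isogeometric variant IETI-DP from Ref. 13. For the Poisson problem in two dimensions, Schneckenleitner and Takacs (Ref. 24) bounded the condition number of IETI-DP by $Cp(1+\log p+\log(H/h))^2$. Here $p$ is the spline degree, $H$ the patch size and $h$ the grid size.

The constant $C$ depends on the aspect ratios of the patches. Shape regularity of the subdomains is a standing hypothesis of the theory: see Ref. 30 for diffusion, Ref. 12 for elasticity, Ref. 6 for Maxwell's equations and Ref. 26 for later work in IgA. It excludes coatings, air gaps, boundary layer patches and thin-walled structures. After a change of variables, it also excludes strongly anisotropic materials. In elasticity, the constant in Korn's inequality degenerates on a thin patch as well.

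We ask whether a substructuring method in three dimensions can be robust when every patch has its own aspect ratios and its own coefficients. The answers known to us are partial. Piecewise orthotropic diffusion in two dimensions is studied in Refs. 11, 14, 15. The closest result is Korneev's (Ref. 14), who obtains algorithms of essentially linear cost for bilinear elements on a square cut into rectangles. Stretched elements are treated in Ref. 17 and, inside shape regular subdomains, in Ref. 29. Tensor-product methods (Refs. 7, 23) are robust on a single box. Thickness-robust solvers for plates and other single thin bodies are found in Refs. 1, 20. Graph Laplacian solvers (Ref. 27) cover lowest order diffusion, but not the vector-valued problems. Adaptive coarse spaces (Refs. 3, 21) control the condition number, but not the size of the coarse problem. In the present setting, a conventional coarse space must comprise a fixed fraction of all interface unknowns, see Proposition 5.1.

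Our starting point is the extension operator of Ref. 24, which builds on Ref. 19. There, a function is split $L_2$-orthogonally into levels of geometrically growing frequency, and the boundary value of each level is carried by a single profile of matching width. In Ref. 24, this is a device of the proof. We turn it into the solver. We define the levels by a univariate eigenproblem and choose each profile inside its own level. Then all but logarithmically many univariate basis functions vanish at the end points, and the splitting is stable for each derivative separately. It is therefore stable for every weighting of the derivatives.

For any parameter $q>1$, the resulting preconditioner satisfies
$$
\kappa\le C_1q^2\ \ \text{(diffusion)},\qquad \kappa\le C_1q^4\ \ \text{(Maxwell)},\qquad \kappa\le C\,C_1q^4\ \ \text{(elasticity)}.
$$
The constant $C_1$ measures how far each patch problem is from one with constant diagonal coefficients. It does not depend on the aspect ratios or on the values of these coefficients. The first two bounds hold for all degrees and all knot vectors. The third holds for boxes and splines of maximum smoothness, and $C$ depends only on the quasi-uniformity of the individual knot vectors.

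Several ingredients are known. Decoupling a row of rectangles by a common eigenbasis is classical (Ref. 5). The use of few modes to represent a boundary is related to the optimal grids of Ref. 10. The separate treatment of the highest modes of smooth splines follows Refs. 8, 24, 28. For the tensor-product structure of the strain operator, see Ref. 2.

Section 2 states the model problems, and Section 3 describes the solver. The main theorem is proved in Section 4. Section 5 contains the lower bounds, and Section 6 discusses what remains open.

## 2. The model problems

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain consisting of $K$ non-overlapping patches $\Omega^{(k)}=G_k(\widehat\Omega)$, where $\widehat\Omega:=(0,1)^3$ and each $G_k$ is bi-Lipschitz. We treat variational problems $a(u,v)=\langle f,v\rangle$ with one of the following forms:
$$
\begin{aligned}
&\text{(D)}&& a(u,v)=\int_\Omega \mathbf A\nabla u\cdot\nabla v+\rho\,uv\;\mathrm dx &&\text{on } H^1(\Omega),\\
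&\text{(M)}&& a(u,v)=\int_\Omega \mathbf A\operatorname{curl}u\cdot\operatorname{curl}v+\mathbf R\,u\cdot v\;\mathrm dx &&\text{on } H(\operatorname{curl},\Omega),\\
&\text{(E)}&& a(u,v)=\int_\Omega \mathbf C\varepsilon(u):\varepsilon(v)+\rho\,u\cdot v\;\mathrm dx &&\text{on } H^1(\Omega)^3 .
\end{aligned}
$$
Homogeneous essential boundary conditions are imposed on a union $\Gamma_D$ of patch faces. We suppose that $a$ is symmetric and positive definite, and we write $a^{(k)}$ for the contribution of $\Omega^{(k)}$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L_2$ product and norm.

On $\Omega^{(k)}$, we set $\widehat u:=u\circ G_k$ for (D) and $\widehat u:=(\nabla G_k)^\top(u\circ G_k)$ for (M) and (E). Given non-negative numbers $\alpha^{(k)}_\bullet$ and $\beta^{(k)}_\bullet$, we define model forms on $\widehat\Omega$ by
$$
\widehat a^{(k)}(u,u):=
\begin{cases}
\sum_{c}\alpha^{(k)}_c\|\partial_c\widehat u\|^2+\beta^{(k)}\|\widehat u\|^2&\text{for (D)},\\[3pt]
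\sum_{c<c'}\alpha^{(k)}_{cc'}\|\partial_c\widehat u_{c'}-\partial_{c'}\widehat u_c\|^2+\sum_c\beta^{(k)}_c\|\widehat u_c\|^2&\text{for (M)},\\[3pt]
\sum_{c\le c'}\alpha^{(k)}_{cc'}\|\partial_c\widehat u_{c'}+\partial_{c'}\widehat u_c\|^2+\sum_c\beta^{(k)}_c\|\widehat u_c\|^2&\text{for (E)},
\end{cases}
\tag{2.1}
$$
where $c,c'\in\{1,2,3\}$.

**Assumption 1.** The numbers in (2.1) and a constant $C_1\ge1$ can be chosen such that
$$
\widehat a^{(k)}(u,u)\le a^{(k)}(u,u)\le C_1\,\widehat a^{(k)}(u,u)\qquad\text{for all } u \text{ and } k.
$$
For (E), every $G_k$ is a translate of a positive diagonal matrix $H^{(k)}=\operatorname{diag}(H^{(k)}_1,H^{(k)}_2,H^{(k)}_3)$.

No relation is required among the numbers in (2.1), neither within a patch nor between patches. Two examples show what this admits.

* For (D) and (M), let $G_k(x)=\widetilde G_k(H^{(k)}x)$ with an arbitrary positive diagonal matrix $H^{(k)}$. Let the coefficients be patchwise constant scalars or, more generally, diagonal tensors in the frame given by the columns of $\nabla\widetilde G_k$. By the chain rule, $C_1$ depends only on the bounds for $\nabla\widetilde G_k$ and its inverse.
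* For (E), we have $\partial_c\widehat u_{c'}+\partial_{c'}\widehat u_c=2H^{(k)}_cH^{(k)}_{c'}\,\varepsilon_{cc'}(u)\circ G_k$. For patchwise constant isotropic materials with Poisson ratios in $[0,\nu]$, $\nu<1/2$, we may thus take $C_1=(1+\nu)/(1-2\nu)$. This holds for all side lengths, Young's moduli and densities.

**Assumption 2.** The closures of two different patches are disjoint or meet in one common vertex, edge or face.

Let $S[p,\Xi]$ be the space of splines of degree $p\ge1$ on $(0,1)$ with a $p$-open knot vector $\Xi$, whose interior knots have multiplicity at most $p$. We put
$$
\widehat V^{(k)}:=S[p,\Xi^{(k,1)}]\otimes S[p,\Xi^{(k,2)}]\otimes S[p,\Xi^{(k,3)}].
$$
The patch-local space $V^{(k)}$ is defined by $\widehat u\in\widehat V^{(k)}$ for (D), and by $\widehat u_c\in\partial_c\widehat V^{(k)}$, $c=1,2,3$, for (M) and (E). For (M), this is the edge element space of Ref. 4. For (E), it contains the Kirchhoff–Love displacements $(-x_3\partial_1w,-x_3\partial_2w,w)$ for all bivariate splines $w$ of the patch, which makes it suitable for thin patches.

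**Assumption 3.** If $\Omega^{(k)}$ and $\Omega^{(l)}$ share a face, then $G_l^{-1}\circ G_k$ restricts to an isometry between its pre-images, and this isometry maps the tangential knot vectors onto each other.

**Assumption 4** (only for (E))**.** We have $p\ge3$, and all interior knots are simple. Within each knot vector, the largest span is at most $C_2$ times the smallest.

Assumption 4 does not relate different knot vectors, so the elements may have any aspect ratio.

By the *trace* of $u$ on a face, we mean its value for (D), its tangential components for (M), and all its components for (E). The discretization space $V$ consists of those elements of $\prod_kV^{(k)}$ whose traces agree on common faces and vanish on $\Gamma_D$. The stiffness matrix of $a$ on $V$ is denoted by $A$.

## 3. The substructuring solver

We fix $q>1$ and begin with one univariate space $S=S[p,\Xi]$, whose smallest knot span is $\underline h$. Let $m:=1$ for (D) and (M), and $m:=2$ for (E). Consider the eigenproblem
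$$
(\psi^{(m)},v^{(m)})=\lambda^{2m}(\psi,v)\qquad\text{for all } v\in S,
\tag{3.1}
$$
with $\lambda\ge0$. The eigenspace $X_0$ for $\lambda=0$ consists of the polynomials of degree less than $m$. Applying the Poincaré inequality $m$ times shows that all other $\lambda$ are at least $\pi$. We define
$$
\lambda^*:=\begin{cases}2\sqrt3\,p^2/\underline h& \text{if } m=1,\\ 2\sqrt3/\underline h& \text{if } m=2,\end{cases}
\qquad
\mu_\ell:=\pi q^{\ell-1},\qquad L:=1+\lfloor\log_q(\lambda^*/\pi)\rfloor .
$$
For $\ell=1,\dots,L$, the *level* $X_\ell$ is spanned by the eigenfunctions with $\mu_\ell\le\lambda<q\mu_\ell$ and $\lambda\le\lambda^*$. The top level $X_{L+1}$ is spanned by those with $\lambda>\lambda^*$. Every $u\in S$ has an $L_2$-orthogonal decomposition $u=\sum_{\ell=0}^{L+1}u_\ell$ with $u_\ell\in X_\ell$. For $s=0,\dots,m$, let
$$
\langle u,v\rangle_s:=(u_0^{(s)},v_0^{(s)})+\sum_{\ell=1}^L\mu_\ell^{2s}(u_\ell,v_\ell)+(u_{L+1}^{(s)},v_{L+1}^{(s)}).
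\tag{3.2}
$$
This form depends only on $u^{(s)}$ and $v^{(s)}$, and it defines an inner product on $\partial^sS$.

On each level $X_1,\dots,X_L$, the forms (3.2) are multiples of the $L_2$ product. So we may choose any orthonormal basis there. We split
$$
X_\ell=Y_\ell\oplus\Theta_\ell,\qquad Y_\ell:=X_\ell\cap H^m_0(0,1),\qquad \Theta_\ell\perp Y_\ell\ \text{ in } L_2 .
$$
The elements of $\Theta_\ell$ are the *profiles* of the level. We pick an orthonormal basis of each $Y_\ell$, and call the functions $\chi_1,\chi_2,\dots$ so obtained *bubbles*. Finally, we set
$$
U_0:=X_0\oplus\Theta_1\oplus\dots\oplus\Theta_L\oplus X_{L+1},\qquad U_i:=\operatorname{span}\{\chi_i\}\quad\text{for } i\ge1.
$$
By construction,
$$
\partial^sS=\bigoplus_{i\ge0}\partial^sU_i\quad\text{is orthogonal with respect to (3.2), for } s=0,\dots,m.
\tag{3.3}
$$

Equal knot vectors receive the same bubbles, and the reflected knot vector receives the reflected bubbles. If $\Xi$ is symmetric, then $Y_\ell$ is invariant under $x\mapsto1-x$, and we choose bubbles that are even or odd. Hence the spaces $U_i$ do not depend on the orientation of the interval.

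We now turn to a patch. For $t\in\{0,\dots,m\}^3$, the tensor product of the inner products (3.2) with $s=t_1,t_2,t_3$ is an inner product on $\partial^t\widehat V^{(k)}$. We denote its norm by $\|\cdot\|_{*,t}$. Each term in (2.1) is the squared norm of a function in such a space:

* $\widehat u$ belongs to $t=0$;
* $\partial_c\widehat u$ and $\widehat u_c$ belong to $t=e_c$;
* $\partial_c\widehat u_{c'}\pm\partial_{c'}\widehat u_c$ belongs to $t=e_c+e_{c'}$.

Replacing each $L_2$ norm in (2.1) by the corresponding $\|\cdot\|_{*,t}$ defines a form $b^{(k)}$. **The preconditioner $B$ is the matrix of $b:=\sum_kb^{(k)}$ on $V$.**

To invert $B$, we split each $V^{(k)}$ into *blocks*. For $\mathbf i=(i_1,i_2,i_3)$, let $U_{\mathbf i}:=U_{i_1}\otimes U_{i_2}\otimes U_{i_3}$. The block $V^{(k)}_{\mathbf i}$ is defined by $\widehat u\in U_{\mathbf i}$ for (D), and by $\widehat u_c\in\partial_cU_{\mathbf i}$, $c=1,2,3$, for (M) and (E). Its *type* is the number of zeros in $\mathbf i$.

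Two blocks on patches with a common face are *linked* if both have the index $0$ in the normal direction and their tangential indices agree under the isometry from Assumption 3. A *cluster* is a connected component of the resulting graph. Links preserve the type, so there are four kinds of clusters:

* Type 0: a single block in the interior of a patch.
* Type 1: a path or cycle of patches, called a *chain*, with a fixed pair of transversal bubbles.
* Type 2: a two-dimensional layer of patches, called a *sheet*, with a fixed transversal bubble.
* Type 3: one block from every patch. This is the coarse problem.

For a cluster $\mathcal C$, let $V_{\mathcal C}\subset V$ consist of the functions whose components outside the blocks of $\mathcal C$ vanish. Lemma 4.6 shows that the following steps apply $B^{-1}$ to a residual $g$.

* Write $g$ in any way as a sum of patch-local functionals, and transform these to the tensor-product basis of the blocks.
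* For each cluster independently, find $v_{\mathcal C}\in V_{\mathcal C}$ with $b(v_{\mathcal C},w)=\langle g,w\rangle$ for all $w\in V_{\mathcal C}$.
* Add up the functions $v_{\mathcal C}$ and transform back to the B-spline basis.

## 4. Condition number estimate

Let $M$ be the largest dimension of $U_0$ among all knot vectors, and let $h_{\min}$ be the smallest knot span in the parameter domain. Our main result is the following.

**Theorem 4.1.** *Let Assumptions 1–3 hold, and for (E) also Assumption 4. Then*
$$
\kappa(B^{-1}A)\le
\begin{cases}
C_1\,q^2&\text{for (D)},\\
C_1\,q^4&\text{for (M)},\\
C\,C_1\,q^4&\text{for (E)},
\end{cases}
\tag{4.1}
$$
*where $C$ depends only on $C_2$. The spaces $V_{\mathcal C}$ form a $b$-orthogonal decomposition of $V$. A block of type $r$ has dimension at most $M^r$ for (D) and at most $3M^r$ otherwise, and*
$$
M\le3+2\log_q\frac{2p^2}{h_{\min}}\quad\text{for (D) and (M)},\qquad
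M\le6+p+4\log_q\frac{2}{h_{\min}}\quad\text{for (E)}.
\tag{4.2}
$$

For example, consider (D) with $p=3$, 64 equal spans, simple knots and $q=4$. Then $\kappa\le16\,C_1$, and at most 11 of the 67 univariate basis functions are not bubbles.

**Notation.** We write $x\lesssim y$ if $x\le cy$ with a constant $c$ that depends only on $C_2$.

Section 4.1 treats the univariate spaces, and Section 4.2 shows that the continuity conditions respect the clusters. The theorem is then proved in Section 4.3.

### 4.1. Estimates for the univariate splitting

We use the inverse inequality
$$
\|v'\|_{L_2(I)}\le2\sqrt3\,p^2|I|^{-1}\|v\|_{L_2(I)}
\tag{4.3}
$$
for polynomials $v$ of degree $p$ on an interval $I$, see Chapter 3 of Ref. 25. The following lemma bounds the number of basis functions that are not bubbles.

**Lemma 4.2.** *We have $\dim U_0\le1+2L$ if $m=1$, and $\dim U_0\le2+4L+p$ if $m=2$.*

*Proof.* The space $Y_\ell$ is defined by $2m$ linear conditions, so $\dim\Theta_\ell\le2m$. It remains to estimate $\dim X_{L+1}$. For $m=1$, (4.3) gives $X_{L+1}=\{0\}$.

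For $m=2$, consider the periodic splines
$$
S_{\rm per}:=\{u\in S:\ u^{(j)}(0)=u^{(j)}(1)\text{ for } j=0,\dots,p-1\},
$$
which have codimension at most $p$. We recall the argument for their inverse inequality, cf. Refs. 22, 28. Let $u\in S_{\rm per}$ be non-constant. Integration by parts gives
$$
\|u^{(j)}\|^2\le\|u^{(j-1)}\|\,\|u^{(j+1)}\|\qquad\text{for } j=1,\dots,p-1 .
$$
So none of $u,\dots,u^{(p)}$ vanishes identically, and the ratios $\|u^{(j+1)}\|/\|u^{(j)}\|$ do not decrease with $j$. Since $u^{(p-1)}$ is piecewise linear, the last ratio is at most $2\sqrt3/\underline h=\lambda^*$. Hence $\|u''\|\le(\lambda^*)^2\|u\|$ on $S_{\rm per}$.

Every non-zero element of $X_{L+1}$ violates this inequality. Thus $X_{L+1}\cap S_{\rm per}=\{0\}$, and $\dim X_{L+1}\le p$. ∎

For $m=2$, we also need an approximation estimate that is robust in $p$.

**Lemma 4.3.** *Let $m=2$, and let $h$ be the largest span of $\Xi$. For every $f\in H^2(0,1)$, there is $v\in S$ with*
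$$
\|v''\|\le\|f''\|\qquad\text{and}\qquad\|f-v\|\le(h/\pi)^2\|f''\|.
$$

*Proof.* Let $Q$ be the $L_2$-orthogonal projector onto $\partial^2S$. This is the space of splines of maximum smoothness and degree $p-2\ge1$. By Theorem 1.1 in Ref. 22, we have $\|z-Qz\|\le(h/\pi)^2\|z''\|$ for all $z\in H^2(0,1)$.

Define $v\in S$ by $v''=Qf''$ and by the requirement that $e:=f-v$ is orthogonal to linear polynomials. Then $\|v''\|\le\|f''\|$ and $\|e''\|\le\|f''\|$. The function $z(x):=\int_0^x(x-y)e(y)\,\mathrm dy$ belongs to $H_0^2(0,1)$ and satisfies $z''=e$. Therefore
$$
\|e\|^2=(e'',z)=(e'',z-Qz)\le\|f''\|\,(h/\pi)^2\,\|e\|. \qquad ∎
$$

The next lemma compares the forms (3.2) with the Sobolev seminorms. It is essential that no lower order terms appear.

**Lemma 4.4.** *For all $u\in S$, we have*
$$
\langle u,u\rangle_0=\|u\|^2,\qquad \langle u,u\rangle_m\le\|u^{(m)}\|^2\le q^{2m}\langle u,u\rangle_m .
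\tag{4.4}
$$
*If $m=2$, then also*
$$
\langle u,u\rangle_1\lesssim\|u'\|^2\lesssim q^2\langle u,u\rangle_1 .
\tag{4.5}
$$

*Proof.* The levels are orthogonal with respect to both forms in (3.1). For $\ell=1,\dots,L$, we have $\mu_\ell^m\|u_\ell\|\le\|u_\ell^{(m)}\|\le(q\mu_\ell)^m\|u_\ell\|$. This gives (4.4).

Let $m=2$ and $Z:=X_1\oplus\dots\oplus X_L$. We expand $z\in Z$ in orthonormal eigenfunctions, $z=\sum_jz_j\psi_j$, and set $|z|_s^2:=\sum_j\lambda_j^{2s}z_j^2$. We use interpolation of operators between Hilbert spaces, see Chapter 1 of Ref. 16. The space halfway between $L_2(0,1)$ and $H^2(0,1)$ is $H^1(0,1)$, and the norm halfway between $|\cdot|_0$ and $|\cdot|_2$ is $|\cdot|_1$.

We have $\|z\|=|z|_0$. Since $\|z''\|=|z|_2$ and $\lambda_j\ge\pi$, we also have $\|z\|_{H^2}\lesssim|z|_2$. Interpolation yields
$$
\|z'\|\lesssim|z|_1\qquad\text{for all } z\in Z.
\tag{4.6}
$$
Let $Q_Z$ be the $L_2$-orthogonal projector onto $Z$, so that $|Q_Zf|_0\le\|f\|$. For $f\in H^2(0,1)$ and $v$ as in Lemma 4.3, we obtain
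$$
|Q_Zf|_2\le|Q_Zv|_2+|Q_Z(f-v)|_2\le\|v''\|+(\lambda^*)^2\|f-v\|\lesssim\|f''\|,
$$
because $\lambda^*h\le2\sqrt3\,C_2$. Interpolation yields
$$
|Q_Zf|_1\lesssim\|f\|_{H^1}\qquad\text{for all } f\in H^1(0,1).
\tag{4.7}
$$

Now write $u=u_0+z+u_{L+1}$ with $z\in Z$, and let $\bar u$ be the mean value of $u$. Since $z=Q_Z(u-\bar u)$, (4.7) and the Poincaré inequality give $|z|_1\lesssim\|u'\|$. The function $u_0-\bar u$ is the $L_2$-projection of $u-\bar u$ onto the linear polynomials, so
$$
\|u_0'\|\le2\sqrt3\,\|u-\bar u\|\lesssim\|u'\|.
$$
With (4.6) and the triangle inequality, it follows that $\|u_{L+1}'\|\lesssim\|u'\|$. Using (4.6) and the triangle inequality once more for the converse, we arrive at
$$
\|u'\|^2\lesssim\|u_0'\|^2+|z|_1^2+\|u_{L+1}'\|^2\lesssim\|u'\|^2 .
$$
The middle expression lies between $\langle u,u\rangle_1$ and $q^2\langle u,u\rangle_1$. This proves (4.5). ∎

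### 4.2. The tearing lemma

We first show that the blocks decouple within a patch.

**Lemma 4.5.** *We have $V^{(k)}=\bigoplus_{\mathbf i}V^{(k)}_{\mathbf i}$, and different blocks are $b^{(k)}$-orthogonal.*

*Proof.* By (3.3), the sum $\partial^t\widehat V^{(k)}=\bigoplus_{\mathbf i}\partial^tU_{\mathbf i}$ is direct and orthogonal with respect to $\|\cdot\|_{*,t}$. Taking $t=0$ or $t=e_c$ gives the first claim.

For $u\in V^{(k)}_{\mathbf i}$, every expression in (2.1) lies in $\partial^tU_{\mathbf i}$, with the multi-index $t$ assigned to it in Section 3. In particular, $\partial_c\widehat u_{c'}$ and $\partial_{c'}\widehat u_c$ lie in the same space $\partial_c\partial_{c'}U_{\mathbf i}$. This gives the second claim. ∎

The following lemma shows that the continuity conditions can be torn apart along the same lines.

**Lemma 4.6.** *We have $V=\bigoplus_{\mathcal C}V_{\mathcal C}$, and this sum is $b$-orthogonal.*

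*Proof.* Let $u\in V$, and write $u^{(k)}=\sum_{\mathbf i}u^{(k)}_{\mathbf i}$ according to Lemma 4.5. Consider a face of $\Omega^{(k)}$, say with pre-image $x_1=\sigma\in\{0,1\}$.

If $i_1\ne0$, then the trace of $u^{(k)}_{\mathbf i}$ on this face vanishes. Indeed, each component entering the trace has the factor $\chi_{i_1}(\sigma)=0$. The only exception is the normal component in (E), which has the factor $\chi_{i_1}'(\sigma)$. This factor also vanishes, because $m=2$.

Each component of the trace lies in a space
$$
\partial^{s_2}S[p,\Xi^{(k,2)}]\otimes\partial^{s_3}S[p,\Xi^{(k,3)}]
=\bigoplus_{i_2,i_3}\partial^{s_2}U_{i_2}\otimes\partial^{s_3}U_{i_3}
\tag{4.8}
$$
with $s_2,s_3\in\{0,1\}$. The block $(0,i_2,i_3)$ contributes only to the summand $(i_2,i_3)$. Hence the trace of $u^{(k)}_{(0,i_2,i_3)}$ equals the $(i_2,i_3)$-part of the trace of $u^{(k)}$.

Suppose that the face is shared with another patch. By Assumption 3 and the choice of the bubbles, that patch induces the same decomposition (4.8). The continuity conditions equate corresponding components of the two pulled-back traces up to constant non-zero factors. These are signs, or ratios of side lengths for the normal component in (E). So the conditions hold separately for every pair of linked blocks. In the same way, a condition on $\Gamma_D$ holds separately for every block.

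Linked blocks belong to the same cluster. Discarding all components of $u$ outside a cluster $\mathcal C$ therefore gives an element of $V$, and thus of $V_{\mathcal C}$. These elements sum to $u$. Directness and orthogonality follow from Lemma 4.5. ∎

### 4.3. Condition number estimate

*Proof (of Theorem 4.1).* The decomposition is Lemma 4.6. The dimension bounds for the blocks follow from their definition. Lemma 4.2 and $2\sqrt3<2\pi$ give (4.2).

It remains to show (4.1). By Lemma 4.4, there are constants $\underline\gamma_s,\overline\gamma_s>0$ with
$$
\underline\gamma_s\langle u,u\rangle_s\le\|u^{(s)}\|^2\le\overline\gamma_s\langle u,u\rangle_s
$$
for all knot vectors. Here $\underline\gamma_0=\overline\gamma_0=\underline\gamma_m=1$ and $\overline\gamma_m=q^{2m}$. For $m=2$, we have $1\lesssim\underline\gamma_1$ and $\overline\gamma_1\lesssim q^2$.

Inequalities between positive definite matrices carry over to their Kronecker products. Hence
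$$
\underline\gamma_{t_1}\underline\gamma_{t_2}\underline\gamma_{t_3}\,\|w\|_{*,t}^2\le\|w\|^2\le\overline\gamma_{t_1}\overline\gamma_{t_2}\overline\gamma_{t_3}\,\|w\|_{*,t}^2
\qquad\text{for all } w\in\partial^t\widehat V^{(k)} .
$$
We apply this to each term of (2.1), and use that all coefficients are non-negative. In (D), we have $t_1+t_2+t_3\le1$. In (M) and (E), we have $t_1+t_2+t_3\le2$. As quadratic forms on $V^{(k)}$, we obtain
$$
\begin{aligned}
&b^{(k)}\le\widehat a^{(k)}\le q^2\,b^{(k)} &&\text{for (D)},\\
&b^{(k)}\le\widehat a^{(k)}\le q^4\,b^{(k)} &&\text{for (M)},\\
&b^{(k)}\lesssim\widehat a^{(k)}\lesssim q^4\,b^{(k)} &&\text{for (E)}.
\end{aligned}
\tag{4.9}
$$
Combining (4.9) with Assumption 1 and summing over $k$ yields (4.1). ∎

Korn's inequality is not used, since each strain component is estimated by itself.

**Remark 4.7 (Cost).** Let $n$ be the largest univariate dimension. The changes of basis take $O(Kn^4)$ operations, as in the fast diagonalization method (Ref. 23). The clusters of type $r$ contain $O(Kn^{3-r}M^r)$ unknowns in total. The chain problems are block tridiagonal, apart from the closing link of a cycle. A sheet problem has $O(M^2)$ unknowns per patch that it crosses, and the coarse problem has $O(M^3)$ unknowns per patch. For fixed $K$, all non-local problems together are solved in $O(n^2M^2+nM^4+M^6)$ operations after factorization.

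**Remark 4.8 (IETI-DP and BDDC).** Let $\widetilde W$ be a space defined by any choice of primal constraints, with $V\subset\widetilde W\subset\prod_kV^{(k)}$ and $a$ positive definite on $\widetilde W$. For any projection $E$ of $\widetilde W$ onto $V$, the BDDC and FETI-DP methods based on $E$ and $I-E$ have condition number at most $\|E\|_a^2$, see Ref. 18.

Take for $E$ the $b$-orthogonal projection, which is computed cluster by cluster. By Assumption 1 and (4.9), $\|E\|_a^2$ is at most the right-hand side of (4.1). So these methods obey the same bounds when $E$ replaces the usual scaling.

## 5. Lower bounds

The solver differs from a conventional two-level method in two respects. It contains non-local problems besides the coarse problem, and $M$ grows under refinement. We examine both features for (D).

Let $\Omega=(0,K)\times(0,1)^2$ consist of $K$ unit cubes, with $\Gamma_D$ given by $x_1\in\{0,K\}$. Let $\mathbf A=\operatorname{diag}(1,\delta^2,\delta^2)$ and $\rho=0$. After rescaling, this is the Poisson problem on a stack of plates of thickness $\delta$. Let $n_\Gamma$ be the number of unknowns on one interface.

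Consider an additive Schwarz method with exact solvers, a coarse space $V_0$ and local spaces $V_1,V_2,\dots$. Suppose that each local space is supported in a slab $D_j$ of at most $R$ consecutive patches, and that each patch lies in at most $N$ of these slabs. The next statement follows from the usual dimension count.

**Proposition 5.1.** *Let $T\ge2R$ divide $K$, and let $\delta$ be sufficiently small. If $\dim V_0<(K/T-1)\,n_\Gamma$, then the condition number of the Schwarz method is at least $T/(3NR)$. The space $V_0$ may depend on $\delta$.*

*Proof.* Let $V_T\subset V$ consist of the functions that are linear in $x_1$ between consecutive multiples of $T$. Its dimension is $(K/T-1)\,n_\Gamma$. With $\nabla':=(\partial_2,\partial_3)$, choose $\delta$ so small that
$$
\delta^2\|\nabla'u\|^2\le(R/T)\|\partial_1u\|^2\qquad\text{for all } u\in V_T .
$$
By the hypothesis on $\dim V_0$, there is a non-zero $u\in V_T$ that is $a$-orthogonal to $V_0$.

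Let $\omega$ be the part of $\Omega$ where $\operatorname{dist}(x_1,T\mathbb Z)<R$. Then $\|\partial_1u\|_{L_2(\omega)}^2=(2R/T)\|\partial_1u\|^2$. If $x_1$ takes no value in $T\mathbb Z$ in the interior of $D_j$, then $(\partial_1u,\partial_1v)=0$ for all $v\in V_j$. Otherwise, $D_j\subset\omega$. In both cases, the $a$-orthogonal projector $P_j$ onto $V_j$ satisfies
$$
a(P_ju,u)\le\|\partial_1u\|^2_{L_2(D_j\cap\omega)}+\delta^2\|\nabla'u\|^2_{L_2(D_j)} .
$$
Summation gives $\sum_{j\ge0}a(P_ju,u)\le(3NR/T)\,a(u,u)$. Since the largest eigenvalue of $\sum_jP_j$ is at least $1$, the claim follows. ∎

So a bounded condition number forces a conventional coarse space to contain a fixed fraction of the roughly $Kn_\Gamma$ interface unknowns. In our solver, these unknowns are distributed over independent chain and sheet problems and the small coarse problem.

For $m=1$, the $L_2$-orthogonal projector onto $U_0$ preserves the boundary values. By (3.3) and (4.4), it is bounded in $L_2$ and in the $H^1$-seminorm with constant $q$. No operator with these properties has substantially smaller rank.

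**Proposition 5.2.** *Let $\Xi$ have equidistant breakpoints with spacing $h$, and let $\gamma\ge1$. Suppose that a linear map $P:S\to S$ satisfies*
$$
(Pu)(0)=u(0),\qquad\|Pu\|\le\gamma\|u\|,\qquad\|(Pu)'\|\le\gamma\|u'\|
$$
*for all $u\in S$. Then $\operatorname{rank}P>\log(1/h)/\log\lceil(9\gamma)^4\rceil$.*

*Proof.* Let $Q:=\lceil(9\gamma)^4\rceil$ and $J:=\lfloor\log_Q(1/h)\rfloor$. For $\ell=0,\dots,J$, we set $\eta_\ell:=Q^\ell h$ and $\tau_\ell:=\eta_\ell/p$. We use the truncated power profiles of Ref. 24,
$$
\theta_\ell(x):=\max\{0,1-x/\eta_\ell\}^p\in S .
$$
They satisfy $\theta_\ell(0)=1$, $\|\theta_\ell\|^2\le\tau_\ell$ and $\|\theta_\ell'\|^2\le1/\tau_\ell$.

For $j=0,\dots,J$, let $y_{j\ell}$ be the mean value of $P\theta_\ell$ over $(0,Q^{-1/2}\tau_j)$. The bound on $(P\theta_\ell)'$ and the bound on $P\theta_\ell$ give, respectively,
$$
\begin{aligned}
|y_{j\ell}-1|&\le\gamma\,Q^{-1/4}\,Q^{-(\ell-j)/2}&&\text{for } \ell\ge j,\\
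|y_{j\ell}|&\le\gamma\,Q^{-1/4}\,Q^{-(j-\ell-1)/2}&&\text{for } \ell<j .
\end{aligned}
$$
Thus $(y_{j\ell})$ differs from the upper triangular matrix of ones by at most $4\gamma Q^{-1/4}\le4/9$ in the row sum norm. The inverse of that triangular matrix has row sum norm at most $2$. So $(y_{j\ell})$ is invertible, and $P\theta_0,\dots,P\theta_J$ are linearly independent. ∎

For fixed $p$ and $q\ge2$, the growth $\log(1/h)/\log q$ in (4.2) is therefore of optimal order for splittings of this kind.

## 6. Conclusions

The level-wise treatment of boundary values, used in Ref. 24 to estimate a discrete harmonic extension, yields a substructuring method that needs no shape regularity. Its condition number is independent of the aspect ratios, of orthotropic coefficients and their jumps, of the grid sizes and of the spline degree. For diffusion and Maxwell problems, the bound is explicit, holds for arbitrary knots, and tends to the patch-local constant $C_1$ as $q\to1$.

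The result has limits. The anisotropy must follow the parameter lines in the sense of Assumption 1, and the patches must be fully matching. The chain, sheet and coarse problems are solved exactly. For elasticity, we have treated boxes with displacement spaces of mixed degree, and the bound depends on the Poisson ratio through $C_1$. Curved shells, equal order displacement spaces and anisotropy oblique to the grid remain open. We have not carried out numerical experiments.
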